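\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}

\title{Online Prediction in Sub-linear Space by Knockout Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Peng and Zhang (SODA 2023) that online learning with $n$ experts over $T$ days, against an oblivious adversary, admits regret $\widetilde O(n^2T^{2/(2+\delta)})$ in $O(n^\delta\log^4(nT))$ bits of memory. One algorithm covers every $\delta\in(0,1]$. It has regret $O(n^{1/3}T^{2/3}\sqrt{\log T})$ with high probability and keeps $O(\log^4T)$ bits.

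The algorithm holds knockout tournaments among randomly drawn experts and stacks them greedily. The analysis rests on the fact that a tournament has only one champion, and it quotes only the multiplicative weights bound and Hoeffding's inequality. A variant recovers the near-optimal regret $\widetilde O(\sqrt{nT})$ of Peng and Rubinstein in the same space.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the experts problem, a learner follows one of $n$ experts on each of $T$ days and then sees how much each expert lost. Its \emph{regret} is the amount by which its total loss exceeds that of the best single expert. Multiplicative weights update (MWU) keeps the regret at $O(\sqrt{T\log n})$ \cite{LW94,CBL06}, at the price of storing a number for every expert.

Srinivas, Woodruff, Xu and Zhou \cite{SWXZ22} asked how much of this storage is necessary. They showed that memory $S$ forces regret of order $\sqrt{nT/S}$, and they nearly matched this bound for losses in random order. Peng and Zhang \cite{PZ23} were the first to combine sub-linear regret with sub-linear memory on arbitrary loss sequences fixed in advance. Aamand, Chen, Nguyen and Silwal \cite{ACNS23} improved their trade-off, and Peng and Rubinstein \cite{PR23} reached the lower bound up to logarithmic factors.

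These three algorithms all keep a pool of sampled experts and prune it by an eviction rule. Much of the effort in their proofs goes into showing that the pool stays small and into recovering the accuracy that pruning loses. We ask:
\begin{center}
\textit{Is there a pool that is small by construction and whose regret has a direct analysis?}
\end{center}
We show that a stack of knockout tournaments is such a pool.

\subsection{Our results}

\begin{theorem}[Informal, see Theorem~\ref{thm:main}]\label{thm:intro}
Against an oblivious adversary, regret $O(n^{1/3}T^{2/3}\sqrt{\log T})$ can be achieved with high probability in $O(\log^4T)$ bits of memory.
\end{theorem}

No relation between $n$ and $T$ is assumed. For $\delta\in(0,1]$ we have $2/3\le 2/(2+\delta)$ and $n^\delta\ge1$, so the main theorem of Peng and Zhang follows in its formal version.

\begin{corollary}[Main theorem of \cite{PZ23}]\label{cor:pz}
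For all $n,T$ and $\delta\in(0,1]$, some algorithm with $O(n^\delta\log^4(nT))$ bits of memory has regret $\widetilde O(n^2T^{2/(2+\delta)})$ against an oblivious adversary, with probability at least $1-1/\mathrm{poly}(T)$.
\end{corollary}

The method is not limited to the exponent $2/3$. A somewhat longer argument, which Corollary~\ref{cor:pz} does not need, gives the regret bound of \cite{PR23} for polylogarithmic memory.

\begin{theorem}[Informal, see Theorem~\ref{thm:opt}]
Against an oblivious adversary, regret $O(\sqrt{nT}\log^{5/2}T)$ can be achieved with high probability in $O(\log^4T)$ bits of memory.
\end{theorem}

\subsection{Technical overview}

\paragraph{From days to epochs}
Cut time into $N$ epochs of $B$ days, and in each epoch run MWU over a small pool. For $\widetilde O(\sqrt B)$ per epoch, we do as well as the best pool member \emph{of that epoch}. It is then enough to choose pools whose epoch-wise best members trail the best expert $i^*$ by $O(nB)$ in total.

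\paragraph{One tournament}
We first solve an easier problem, in which experts have nonnegative gains and we only want a $1/\log N$ share of the gain of $i^*$. In each epoch a new player enters, carrying a random expert. Players meet along a binary tree over time, and a match goes to the one who has gained more since entering. Only $O(\log N)$ players are alive at once.

Suppose the player of epoch $s$ had carried $i^*$. If it would have become champion, call $s$ \emph{lucky}. A lucky player really carries $i^*$ with probability $1/n$, and there is one champion, so the expected number of lucky epochs is at most $n$. If $s$ is unlucky, the player would have lost to a rival from another branch of the tree. That rival is present in the real run too, and its gain pays for the gain of $i^*$ from epoch $s$ until the match.

\paragraph{Stacking tournaments}
We run several tournaments and reward each for improving on those before it. With probability at least $1/2$, a tournament closes a $1/\log N$ share of the remaining gap to $i^*$, apart from an additive $O(nB)$. So $O(\log^2T)$ tournaments suffice.

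\subsection{Compared with Peng \& Zhang and Peng \& Rubinstein}

\paragraph{What we borrow}
Epochs, a sampled pool with MWU on top, and the question of what would happen had $i^*$ been sampled now all come from \cite{PZ23}. The closest earlier result is the baseline algorithm of \cite[Proposition 4.1]{PR23}. It has regret $\widetilde O(nB+T/\sqrt B)$ in polylogarithmic space, as ours does, and it is the shortest earlier route we know to a bound like Theorem~\ref{thm:intro}. It already measures the pool by its epoch-wise best member and merges sub-pools on a dyadic schedule.

\paragraph{What we avoid}
The proof in \cite{PZ23} bounds the pool size by a potential argument and bounds the regret through an auxiliary stochastic process. It then lowers the regret by a recursive width reduction with truncated losses. The proof in \cite{ACNS23}, stated for $T=n^{O(1)}$, has a simpler eviction rule but also needs bootstrapping.

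The baseline of \cite{PR23} needs no bootstrapping. However, inserting $i^*$ into its pool can change which other experts survive. To control this interference, it uses randomized size estimates, repeated filtering by random subsets, a recursive argument that the filters remove enough experts, and a division of the experts into active and passive ones.

In a tournament, a player has no influence on the opponents it meets, so this interference does not arise. The pool size can be read off the tree. To our knowledge, this tournament and its analysis are new.

\subsection{Related work}

\paragraph{Ideas from other settings}
Stacking learners, each rewarded by its marginal gain over the earlier ones, is the online greedy method of Streeter and Golovin \cite{SG08}; see also \cite{RKJ08}. Merging summaries along a binary tree goes back to Bentley and Saxe \cite{BS80}. Section~\ref{sec:opt} uses a rounded form of the fixed-share algorithm of Herbster and Warmuth \cite{HW98}, and it attaches a player to every dyadic interval, in the manner of \cite{DGS15}.

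\paragraph{Other models}
Adaptive adversaries require polynomial memory \cite{PZ23,PR23}, and we do not treat them. Braverman, Garg, Wang, Woodruff and Zhou \cite{BGWWZ26} study small memory with sliding windows and limited feedback. Asi, Feldman, Kale, Koren, Singhal and Talwar \cite{AFKKST26} also improve repeatedly on a baseline. They limit the number of distinct experts followed rather than the memory, and their learner tracks all experts.

\subsection{Organization}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:block} analyzes one tournament, and Section~\ref{sec:full} stacks tournaments to finish the proof of the main theorem. Section~\ref{sec:opt} gives the near-optimal variant, and Section~\ref{sec:con} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations}
We write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$, and $\widetilde O$ hides factors polylogarithmic in $nT$. Days are indexed by $d$ and epochs by $s,t$. A \emph{dyadic interval} is a set $\{a2^j+1,\dots,(a+1)2^j\}$ with integers $a,j\ge0$. If $j\geq1$, it splits into two dyadic \emph{halves}. We fix a constant $c\ge1$, on which implied constants may depend.

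\subsection{Online learning with expert advice}

We use the model of \cite{PZ23}.

\begin{definition}[Oblivious adversary]
Loss vectors $\ell_1,\dots,\ell_T\in[0,1]^n$ are fixed beforehand. On day $d$ the algorithm picks an expert $i_d$, using its memory state and fresh randomness. It then queries entries of $\ell_d$ and updates its state. Its memory is the largest number of bits in a state, and its regret is
\[
\sum_{d=1}^T\ell_d(i_d)-\min_{i\in[n]}\sum_{d=1}^T\ell_d(i).
\]
\end{definition}

We assume $2\le n<T$. Otherwise, always playing expert $1$ has regret at most $\sqrt{nT}$ and at most $n^{1/3}T^{2/3}$. We also assume that losses are multiples of $1/T$, since rounding them up as they are read costs at most $1$ in regret. Appending days on which all losses are zero does not affect the regret. We write $i^*$ for a best expert.

\subsection{Algorithmic and mathematical tools}

MWU with rate $\eta$ gives expert $j$ a probability $p_d(j)$ proportional to $\exp(-\eta\sum_{d'<d}\ell_{d'}(j))$.

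\begin{lemma}[MWU regret, {\cite[Theorem 2.2]{CBL06}}]\label{lem:mwu}
Let $S\geq2$ and $\eta=\sqrt{8\ln S/B}$. Over $B$ days and at most $S$ experts with losses in $[0,1]$, MWU satisfies $\sum_d\langle p_d,\ell_d\rangle\le\min_j\sum_d\ell_d(j)+\sqrt{B\ln S}$.
\end{lemma}

\begin{lemma}[Hoeffding's inequality \cite{Hoe63}]\label{lem:hoeffding}
A sum of $T$ independent $[0,1]$-valued random variables exceeds its mean by more than $\sqrt{cT\ln T}$ with probability at most $T^{-2c}$.
\end{lemma}

\section{The building block}\label{sec:block}

Consider a game with $N=2^h$ epochs, $h\ge1$, and gain vectors $g_1,\dots,g_N\in[0,1]^n$ fixed beforehand. In epoch $t$ we choose a pool $\cP_t\subseteq[n]$, then see $g_t$ and collect
\[
a_t=\max_{j\in\cP_t}g_t(j).
\]

\begin{theorem}\label{thm:block}
\textsc{Tournament} (Algorithm~\ref{alg:tournament}) never has more than $h+1$ players alive. For each fixed expert $i$, with probability at least $1/2$,
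\[
\sum_{t=1}^Ng_t(i)\le 2n+h\sum_{t=1}^Na_t .
\]
\end{theorem}

\subsection{Tournament algorithm}

Player $s$ enters in epoch $s$ with an expert $e_s$ and stays \emph{alive} until it loses a match. Its \emph{score} is the gain of $e_s$ since epoch $s$. Every dyadic interval has a winner. The winner of $\{s\}$ is $s$, and the winner of a longer interval is decided by a match between the winners of its halves. The winner of $[N]$ is the \emph{champion}.

\medskip
\begin{algorithm}[H]
\caption{\textsc{Tournament}}\label{alg:tournament}
\DontPrintSemicolon
\For{each epoch $t=1,\dots,N$}{
Player $t$ enters with score $0$ and an independent uniform expert $e_t\in[n]$\;
Output the pool $\cP_t=\{e_s:\text{player $s$ is alive}\}$\;
Add $g_t(e_s)$ to the score of every alive player $s$\;
\For{each dyadic interval $I$ with $|I|\ge2$ and $\max I=t$, shortest first}{
The winners of the halves of $I$ meet. The higher score wins $I$, with ties going to the earlier player, and the loser is discarded\;
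}
}
\end{algorithm}
\medskip

Since the gains are fixed, the winner of $I$ and its score depend only on the experts $(e_s)_{s\in I}$.

\subsection{Analysis of the tournament}

\subsubsection{Memory bound}

The players alive in epoch $t$ are player $t$ and the winners of the maximal dyadic intervals inside $[t-1]$. There is one such interval for each binary digit $1$ of $t-1$, so at most $h+1$ players are alive.

\subsubsection{Gain bound}

Fix the expert $i$. The \emph{replay for $s$} is the tournament in which $e_s$ is replaced by $i$ and all other draws are kept. Call $s$ \emph{lucky} if player $s$ is the champion of its replay. Let $X$ be the number of lucky epochs.

\begin{lemma}[lucky epochs]\label{lem:lucky}
$\E[X]\le n$.
\end{lemma}
\begin{proof}
Whether $s$ is lucky does not depend on $e_s$. If $s$ is lucky and $e_s=i$, then the replay is the real run, and $s$ is the real champion. Hence
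\[
\frac{\E[X]}{n}=\sum_{s}\Pr[s\text{ is lucky and }e_s=i]\le\sum_s\Pr[s\text{ is the champion}]=1.\qedhere
\]
\end{proof}

\begin{lemma}[cover]\label{lem:cover}
For every outcome of the draws, $\sum_tg_t(i)\le X+h\sum_ta_t$.
\end{lemma}
\begin{proof}
Let $s$ be unlucky. In its replay, player $s$ loses the match of some interval $I\ni s$ to the winner $u$ of the half not containing $s$. That half is unaffected by $e_s$. So $u$ wins it in the real run too, and $e_u\in\cP_t$ for $u\le t\le\max I$. Comparing the two scores gives
\begin{equation}\label{eq:cover}
\sum_{t=s}^{\max I}g_t(i)\le\sum_{t=u}^{\max I}g_t(e_u)\le\sum_{t\in I}a_t .
\end{equation}
Group the unlucky epochs by the interval $I$ at which they lose. Apply \eqref{eq:cover} to the earliest epoch of each group. Since gains are nonnegative, the gain of $i$ over the whole group is at most $\sum_{t\in I}a_t$. Every $t$ lies in exactly $h$ dyadic intervals $I\subseteq[N]$ with $|I|\geq2$, so the unlucky epochs contribute at most $h\sum_ta_t$ in total. Each lucky epoch contributes at most $1$.
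\end{proof}

By Markov's inequality, $X\le2n$ with probability at least $1/2$. This proves Theorem~\ref{thm:block}.

\section{Full algorithm and analysis}\label{sec:full}

\begin{theorem}[Main result]\label{thm:main}
Against an oblivious adversary, \textsc{Stack} (Algorithm~\ref{alg:stack}) has regret $O(n^{1/3}T^{2/3}\sqrt{\log T})$ with probability at least $1-T^{-c}$. It always uses $O(\log^4T)$ bits of memory.
\end{theorem}

\subsection{Full algorithm}

\paragraph{Parameters}
Let $N=2^h$ be the largest power of two not exceeding $(n^2T)^{1/3}$, so that $2\le N\le T$. Set
\[
B=\lceil T/N\rceil,\qquad K=\lceil6ch\ln T\rceil,\qquad S=K(h+1).
\]
Pad the input to $N$ epochs of $B$ days. Let $\cL_t(j)\in[0,1]$ be the average loss of expert $j$ in epoch $t$.

\paragraph{Algorithm description}
We run $K$ copies of \textsc{Tournament} with independent draws. Let $\cP_t^k$ be the pool of copy $k$ in epoch $t$, and put
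\[
m_t^0=1,\qquad m_t^k=\min\{\cL_t(j):j\in\cP_t^1\cup\dots\cup\cP_t^k\}.
\]
Copy $k$ rewards an expert for improving on the earlier copies:
\begin{equation}\label{eq:gain}
g_t^k(j)=\bigl(m_t^{k-1}-\cL_t(j)\bigr)_+ .
\end{equation}
In epoch $t$ it therefore collects exactly $m_t^{k-1}-m_t^k$.

\medskip
\begin{algorithm}[H]
\caption{\textsc{Stack}}\label{alg:stack}
\DontPrintSemicolon
\For{each epoch $t=1,\dots,N$}{
Obtain the pools $\cP_t^1,\dots,\cP_t^K$ from the $K$ tournaments\;
Run a fresh MWU over their union for $B$ days, drawing each $i_d\sim p_d$ independently\;
Give each tournament $k$ the gains \eqref{eq:gain} of its alive players\;
}
\end{algorithm}

\subsection{Analysis of \textsc{Stack}}

\subsubsection{Regret analysis}

Let $D_k=\sum_{t=1}^N\bigl(m_t^k-\cL_t(i^*)\bigr)$ be the gap left by the first $k$ tournaments.

\begin{proposition}[pool regret]\label{prop:pool}
With probability at least $1-T^{-2c}$, we have $D_K\le2n+1$.
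\end{proposition}
\begin{proof}
Condition on all draws of tournaments $1,\dots,k-1$. This fixes $D_{k-1}$ and the gains $g^k$, so Theorem~\ref{thm:block} applies to tournament $k$. With probability at least $1/2$,
\[
D_{k-1}\le\sum_tg_t^k(i^*)\le2n+h(D_{k-1}-D_k),
\]
which rearranges to $D_k-2n\le(1-1/h)(D_{k-1}-2n)$. In every case $D_k\le D_{k-1}$. Thus $\Phi_k=(D_k-2n)_+$ satisfies $\E[\Phi_k]\le(1-\frac1{2h})\E[\Phi_{k-1}]$. As $\Phi_0\le T$, Markov's inequality gives
\[
\Pr[\Phi_K>1]\le\E[\Phi_K]\le Te^{-K/(2h)}\le T^{-2c}.\qedhere
\]
\end{proof}

\subsubsection{Memory}

\begin{proposition}[memory bound]\label{prop:memory}
\textsc{Stack} uses $O(\log^4T)$ bits.
\end{proposition}
\begin{proof}
At most $S=O(\log^3T)$ players are alive. For each we store its entry epoch, its expert, its score and its loss so far in the current epoch. The last two are multiples of $1/(BT)$ in $[0,T]$, so a player takes $O(\log T)$ bits. Together with a day counter, these records determine the MWU distribution, the values $m_t^k$, the required gains and the matches.
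\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on the draws of all tournaments. This fixes every pool and every distribution $p_d$. Applying Lemma~\ref{lem:mwu} in each epoch,
\[
\sum_d\langle p_d,\ell_d\rangle\le\sum_{t=1}^N\Bigl(Bm_t^K+\sqrt{B\ln S}\Bigr)=\sum_d\ell_d(i^*)+BD_K+N\sqrt{B\ln S}.
\]
The plays $i_d$ are conditionally independent. By Lemma~\ref{lem:hoeffding} and Proposition~\ref{prop:pool}, except with probability $2T^{-2c}\le T^{-c}$, the regret is at most
\[
(2n+1)B+N\sqrt{B\ln S}+\sqrt{cT\ln T}.
\]
Since $B\le2T/N$ and $N=\Theta(n^{2/3}T^{1/3})$, both $nB$ and $N\sqrt B$ are $O(n^{1/3}T^{2/3})$. This gives the regret bound, and Proposition~\ref{prop:memory} gives the memory bound.
\end{proof}

The proof of Corollary~\ref{cor:pz} is now complete.

\section{Near-optimal regret}\label{sec:opt}

The exponent $2/3$ comes from restarting MWU in every epoch. In this section we drop the epochs and arrange that only $O(n)$ switches per tournament have to be paid for.

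\begin{theorem}\label{thm:opt}
Against an oblivious adversary, some algorithm with $O(\log^4T)$ bits of memory has regret $O(\sqrt{nT}\log^{5/2}T)$ with probability at least $1-T^{-c}$.
\end{theorem}

\paragraph{Tournament with wild cards}
Pad the input so that $T=2^h$, and allow signed daily gains $g_d\in[-1,1]^n$. Now every dyadic interval $I\subseteq[T]$ has its own player, who enters on day $\min I$ with an independent uniform expert $e_I$. Scores are again total gains since entering.

When $J$ ends, player $J$ meets the winners of the halves of $J$, if there are any. The highest score wins $J$, with ties broken in a fixed order, and the other contestants are discarded. Let $\sigma(J)$ be the winning score. On day $d$, the alive players are the $h+1$ intervals containing $d$ and the winners of the at most $h$ maximal dyadic intervals inside $[d-1]$.

\begin{lemma}[cover by few intervals]\label{lem:wild}
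Fix the gains and an expert $i$. With probability at least $1/2$, there is a family $\cJ$ of at most $2n+1$ disjoint dyadic intervals such that
\[
\sum_dg_d(i)\le2n+(h+1)\sum_{J\in\cJ}\sigma(J).
\]
\end{lemma}
\begin{proof}
Call $I$ lucky if player $I$ wins $[T]$ when $e_I$ is replaced by $i$. The proof of Lemma~\ref{lem:lucky} applies unchanged, so the number $X$ of lucky intervals is at most $2n$ with probability at least $1/2$. Starting from $[T]$, bisect lucky intervals for as long as possible. This partitions $[T]$ into at most $X+1$ dyadic pieces, each of which is unlucky or a single day.

Sweep from left to right, and let $I$ be the first piece not yet passed. If $I$ is lucky, pass it; expert $i$ gains at most $1$ there. Otherwise, in its replay, player $I$ loses the match of some $J\supseteq I$. The player who beats it takes part in the real match of $J$ with the same score, so
\[
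\sum_{d=\min I}^{\max J}g_d(i)\le\sigma(J).
\]
Record $J$ and pass all days up to $\max J$. This day ends a piece, because $J\supseteq I$ and dyadic intervals are nested or disjoint.

The sweep records at most $X+1$ distinct intervals, and $\sum_dg_d(i)$ is at most $X$ plus the sum of their values $\sigma(J)$. Split them into $h+1$ classes by length, and let $\cJ$ be the class with the largest sum.
\end{proof}

\begin{lemma}[fixed share, after \cite{HW98}]\label{lem:share}
Consider $m$ options with losses $y_d\in[0,1]^m$, and let $\eta>0$. There is a deterministic online rule with $O(m\log(mT))$ bits of memory whose distributions $p_d$ satisfy, for every interval $I\subseteq[T]$ and option $r$,
\[
\sum_{d\in I}\bigl(\langle p_d,y_d\rangle-y_d(r)\bigr)\le\frac{1+\ln(2mT)}{\eta}+\frac{\eta|I|}{2}.
\]
\end{lemma}
\begin{proof}
Keep positive integer weights $w_d(r)$, initially $1$, and let $p_d\propto w_d$. Update by
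\[
w_{d+1}(r)=\bigl\lceil mT\,p_d(r)e^{-\eta y_d(r)}/Z_d\bigr\rceil,\qquad Z_d=\sum_{r'}p_d(r')e^{-\eta y_d(r')}.
\]
The weights sum to at most $m(T+1)$. Hence $p_d(r)\ge1/(2mT)$ and $p_{d+1}(r)\ge e^{-1/T}p_d(r)e^{-\eta y_d(r)}/Z_d$. From $e^{-x}\le1-x+x^2/2$ for $x\geq0$ we get $\ln Z_d\le-\eta\langle p_d,y_d\rangle+\eta^2/2$. Therefore
\[
\eta\bigl(\langle p_d,y_d\rangle-y_d(r)\bigr)\le\ln\frac{p_{d+1}(r)}{p_d(r)}+\frac{\eta^2}{2}+\frac1T .
\]
Summing over $d\in I$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
We build layers $k=0,\dots,K$, where $K=\lceil6c(h+1)\ln T\rceil$. Layer $k$ reports a loss $b_d^k\in[0,1]$ on day $d$. Layer $0$ plays expert $1$ and reports $b_d^0=\ell_d(1)$.

Layer $k\ge1$ runs a tournament with wild cards on the gains $g^k_d(j)=b_d^{k-1}-\ell_d(j)$. Each player occupies one of $2h+1$ registers for its whole life, and an empty register holds expert $1$. One more register, numbered $0$, stands for layer $k-1$ and has loss $b_d^{k-1}$. The layer applies Lemma~\ref{lem:share} to these $2h+2$ registers with $\eta=\sqrt{n\ln T/T}$. It reports as $b_d^k$ its mean loss $\langle p_d,y_d\rangle$, rounded up to a multiple of $1/T$. There are $O(\log^3T)$ registers in all, each taking $O(\log T)$ bits.

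To play, draw a register of layer $K$ and follow its expert, descending one layer whenever register $0$ is drawn. Given the draws of all tournaments, the plays are independent, and the expected loss on day $d$ is at most $b_d^K$.

Let $D_k=\sum_d(b_d^k-\ell_d(i^*))$, and condition on the tournaments below layer $k$. By Lemma~\ref{lem:share}, the total $\sum_db_d^k$ exceeds the loss of any register sequence with at most $4n+3$ constant stretches by at most some fixed $\rho=O(\sqrt{nT\log T})$. Staying in register $0$ shows that $D_k\le D_{k-1}+\rho$ always.

With probability at least $1/2$, Lemma~\ref{lem:wild} provides a family $\cJ$ for $i^*$, whose total gain is $D_{k-1}$. Follow the winner of each $J\in\cJ$ from its entry to the end of $J$, and stay in register $0$ at other times. This sequence has at most $4n+3$ stretches and loses $\sum_{J\in\cJ}\sigma(J)$ less than register $0$ does. In this case
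\[
D_k\le D_{k-1}-\frac{D_{k-1}-2n}{h+1}+\rho .
\]
Thus $\Phi_k=(D_k-2n-k\rho)_+$ never increases, and with conditional probability at least $1/2$ it is at most $(1-\frac1{h+1})\Phi_{k-1}$. As in Proposition~\ref{prop:pool}, except with probability $T^{-2c}$,
\[
D_K\le2n+K\rho+1=O(\sqrt{nT}\log^{5/2}T).
\]
Lemma~\ref{lem:hoeffding} turns this into the stated bound on the regret.
\end{proof}

\section{Conclusion}\label{sec:con}

One counting argument for a knockout tournament, combined with greedy stacking and MWU, proves the main theorem of Peng and Zhang with polylogarithmic memory. It leaves two questions:
\begin{enumerate}
\item[(i)] Can a pool of $O(\log N)$ experts achieve Theorem~\ref{thm:block} with a constant in place of the factor $h$? This would cut the number of tournaments to $O(\log T)$.
\item[(ii)] How far below $\log^4T$ bits can the memory go while the regret remains $\widetilde O(\sqrt{nT})$?
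\end{enumerate}

\end{document}
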